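\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{pdfborder=0 0 0}
\numberwithin{equation}{section}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{proposition}[theorem]{{\sc Proposition}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\X}{\mathcal X}
\newcommand{\W}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\hh}{\hat h}

\begin{document}
\title{Nonlocal Korn inequalities for arbitrary kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The energy of linearized bond-based peridynamics sees only the component of a displacement increment along the bond. Harutyunyan, Mengesha, Mikayelyan and Scott posed the question whether, for a general kernel, its energy space equals the space defined by the full increments. We determine all kernels for which this is true on every bounded Lipschitz domain, and all kernels for which it is true on every bounded $C^1$ domain. No isotropy, monotonicity or scaling is assumed. For quadratic energies the criterion consists of a plane-wave inequality and a condition on the directions of long bonds. For every $1\le p<\infty$, the same condition on long bonds is exactly what is needed to pass from the whole space to bounded domains. For $1<p<\infty$ we also give an explicit whole-space criterion for kernels that decrease along rays. Examples show that the answers for the whole space, for $C^1$ domains and for Lipschitz domains are all different.
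\end{abstract}

\section{Introduction and main results}

Let $n\ge2$, let $\Omega\subset\R^n$ be a bounded Lipschitz domain, and let $1<p<\infty$. The first and second inequalities of Korn state that the symmetric gradient $e(u)$ of a vector field controls its whole gradient:
\[
\inf_{\mathbf r\in\mathcal R}\|u-\mathbf r\|_{W^{1,p}(\Omega)}\le C\|e(u)\|_{L^p(\Omega)},\qquad
\|\nabla u\|_{L^p(\Omega)}\le C\big(\|e(u)\|_{L^p(\Omega)}+\|u\|_{L^p(\Omega)}\big).
\]
Here $\mathcal R$ consists of the maps $Ax+b$ with $A$ skew; see \cite{KO,Nitsche}. In linearized bond-based peridynamics \cite{Silling}, the place of $e(u)$ is taken by the elongation $\cE_hu$ of a \emph{bond} $h\in\R^n\setminus\{0\}$,
\[
\cE_hu(x)=\Delta_hu(x)\cdot\hh,\qquad \Delta_hu(x)=u(x+h)-u(x),\qquad \hh=h/|h|.
\]
Given a locally integrable $\rho\ge0$ and $1\le p<\infty$, put $d\mu=\rho(h)|h|^{-p}dh$. For an open set $U$ define
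\[
[u]_{\X(U)}^p=\int\!\!\int_{U\cap(U-h)}|\cE_hu|^p\,dx\,d\mu(h),\qquad
|u|_{\W(U)}^p=\int\!\!\int_{U\cap(U-h)}|\Delta_hu|^p\,dx\,d\mu(h).
\]
The fields in $L^p(U;\R^n)$ for which these quantities are finite form Banach spaces $\X(U)\supset\W(U)$, with norms $\|u\|^p_{\X(U)}=[u]^p_{\X(U)}+\|u\|^p_{L^p(U)}$ and $\|u\|^p_{\W(U)}=|u|^p_{\W(U)}+\|u\|^p_{L^p(U)}$. For $p=2$, $\X(\Omega)$ is the peridynamic energy space of \cite{MD}.

Harutyunyan, Mengesha, Mikayelyan and Scott \cite{HMMS} proved Korn's inequalities for $d\mu=|h|^{-n-sp}dh$ on domains with small Lipschitz constant. They recorded as an open problem whether $\X(\Omega)=\W(\Omega)$ for $p=2$ and a general locally integrable $\rho$. We answer this question by characterizing the kernels for which equality holds.

Replacing $\rho$ by its even part changes neither seminorm. On a bounded set, the bonds longer than $1$ contribute at most $C\|u\|_{L^p}^p$. The following setting therefore covers every $\rho$, and it allows singular measures as well.

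\begin{definition}
A \emph{kernel} is a Borel measure $\mu$ on $\{0<|h|\le1\}$ that is invariant under $h\mapsto-h$ and satisfies $\int|h|^pd\mu<\infty$. We say that \emph{Korn's inequality holds on $U$} if
\[
|u|_{\W(U)}\le C\|u\|_{\X(U)}\qquad\text{for all }u\in\X(U).
\]
A bounded domain $\Omega$ has \emph{Lipschitz constant at most $M$} if each boundary point is the center of a ball in which $\Omega$ coincides with a rotated epigraph of an $M$-Lipschitz function on $\R^{n-1}$.
\end{definition}

By the closed graph theorem, Korn's inequality on $U$ is equivalent to $\X(U)=\W(U)$. A bounded $C^1$ domain has Lipschitz constant at most $M$ for every $M>0$.

The strengths of the long bonds and of the short bonds at scale $r$, and their sum, are
\[
T(r)=\mu(\{|h|>r\}),\qquad S(r)=\int_{|h|\le r}\frac{|h|^p}{r^p}\,d\mu,\qquad \Psi(r)=T(r)+S(r).
\]
The directions of the long bonds are described by the measure $\sigma_r(\Sigma)=\mu(\{|h|>r,\ \hh\in\Sigma\})$ on $\Sph$. We consider four conditions. Each is required for all $\xi\in\R^n$, all $r>0$ and all unit vectors $a,v$, with a constant independent of these variables:
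\begin{align}
\int|e^{i\xi\cdot h}-1|^pd\mu&\le C\Big(1+\int|e^{i\xi\cdot h}-1|^p\,|\hh\cdot v|^pd\mu\Big),\tag{PW}\label{PW}\\
\Psi(r)&\le C\Big(1+\int\min\{1,|a\cdot h|/r\}^p\,|\hh\cdot v|^pd\mu\Big),\tag{H}\label{H}\\
T(r)&\le C\Big(1+S(r)+\int|\omega\cdot a|^p|\omega\cdot v|^pd\sigma_r(\omega)\Big),\tag{Sm}\label{Sm}\\
T(r)&\le C_\Sigma\big(1+S(r)+\sigma_r(\Sigma)\big)\quad\text{for each nonempty open }\Sigma\subset\Sph.\tag{Lip}\label{Lip}
\end{align}
Condition \eqref{PW} is Korn's inequality tested on plane waves, and \eqref{H} is an average of it. The last two conditions concern the scales at which long bonds dominate. At such scales, \eqref{Sm} forbids their directions to concentrate on two hyperplanes, and \eqref{Lip} asks that every open cone contain a fixed share of them.

\begin{theorem}\label{thm:two}
Let $p=2$ and let $\mu$ be any kernel. Korn's inequality holds
\begin{itemize}
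\item[(a)] on $\R^n$ if and only if \eqref{PW} holds;
\item[(b)] on every bounded $C^1$ domain if and only if \eqref{PW} and \eqref{Sm} hold;
\item[(c)] on every bounded Lipschitz domain if and only if \eqref{PW} and \eqref{Lip} hold.
\end{itemize}
If \eqref{PW} fails, then Korn's inequality fails on every nonempty open set.
\end{theorem}

The passage from the whole space to bounded domains works in the same way for every exponent.

\begin{theorem}\label{thm:p}
Let $1\le p<\infty$ and let $\mu$ be any kernel.
\begin{itemize}
\item[(a)] Korn's inequality holds on every bounded $C^1$ domain if and only if it holds on $\R^n$ and \eqref{Sm} is satisfied. In that case there is $M_0>0$ such that it holds on every bounded domain with Lipschitz constant at most $M_0$.
\item[(b)] Korn's inequality holds on every bounded Lipschitz domain if and only if it holds on $\R^n$ and \eqref{Lip} is satisfied.
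\end{itemize}
\end{theorem}

For $p\ne2$ we make the whole-space condition explicit for the kernels that satisfy
\begin{equation}
\int F(\lambda h)\,d\mu(h)\le C\int F\,d\mu\qquad\text{for all }\lambda\in[\tfrac12,1]\text{ and all Borel }F\ge0.\tag{Mon}\label{Mon}
\end{equation}
This holds whenever $\rho(h)|h|^{-p}$ is nonincreasing along each ray from the origin. The decay may be different on different rays.

\begin{theorem}\label{thm:mon}
Let $1<p<\infty$ and assume \eqref{Mon}. Then Korn's inequality holds on $\R^n$ if and only if \eqref{H} holds. Consequently it holds on all bounded $C^1$ domains if and only if \eqref{H} and \eqref{Sm} hold, and on all bounded Lipschitz domains if and only if \eqref{H} and \eqref{Lip} hold.
\end{theorem}

The analogue of Korn's first inequality follows for singular weights.

\begin{theorem}\label{thm:first}
Let $1\le p<\infty$, let $d\mu=\rho|h|^{-p}dh$ be a kernel of infinite mass, and assume Korn's inequality on $\R^n$. Let $\Omega$ be a bounded connected Lipschitz domain. Assume either \eqref{Lip}, or \eqref{Sm} and that $\Omega$ has Lipschitz constant at most $M_0$. Then
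\[
\inf_{\mathbf r\in\mathcal R}\|u-\mathbf r\|_{\W(\Omega)}\le C[u]_{\X(\Omega)}\qquad\text{for all }u\in\X(\Omega).
\]
\end{theorem}

We comment on what these criteria say. If $T\le C(1+S)$, as for kernels homogeneous of fractional order, then \eqref{Sm} and \eqref{Lip} are automatic. For $p=2$, condition \eqref{PW} then decides the question on each individual Lipschitz domain. In general the boundary does matter. In Section~\ref{sec:ex} we give integrable weights $\rho$ for which Korn's inequality fails on every open set, holds on the whole plane but fails on a $C^1$ domain, or holds on all $C^1$ domains but fails on a Lipschitz domain. So the smallness of the Lipschitz constant assumed in \cite{HMMS} cannot be dropped for general kernels.

Most earlier work concerns the fractional kernel. The half-space and the whole space were treated in \cite{M,SM}, and fields vanishing on the boundary of a bounded domain in \cite{MS22,Rut}. The Lipschitz case, conjectured in \cite{HMMS}, was settled by Acosta, Drelichman, Dur\'an, L\'opez-Garc\'ia and Ojea \cite{ADDLO}, who reach uniform domains, and by Mengesha and Scott \cite{MS26}, who include $p=1,\infty$ and the limit $s\to1$. Fractional kernels supported in a cone appear in \cite{KMS}, for $p=2$ and in connection with the Dirichlet problem.

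The results closest to ours are recent. Scott \cite[Theorem 2.7]{Scott} proves the first inequality on Lipschitz domains when $\mu$ has a radial nonincreasing density $k$ with $k(r/2)\le qk(r)$ for small $r$ and some $q<2^{n+p}$. Harutyunyan \cite{Har} and Harutyunyan and Mikayelyan \cite{HM} work on uniform domains, with kernels comparable to radial ones under monotonicity, doubling and moment conditions. These are sufficient conditions for essentially isotropic kernels. To our knowledge, no necessary and sufficient condition was known.

Our results have two limitations. We do not go beyond Lipschitz domains. Also, for $p\ne2$ and kernels not covered by Theorem~\ref{thm:mon}, we reduce the problem to $\R^n$ without solving it there.

As in \cite{HMMS,MS22}, which follow Nitsche \cite{Nitsche}, sufficiency is proved by extending fields from an epigraph to $\R^n$. Reflection is of no use here, because it sends bonds to vectors that $\mu$ need not charge. We instead move points into the domain along random chains of bonds. We then take an alternating sum of these translations, at a scale tied to the distance from the boundary, in the manner of higher-order extension operators \cite[Chapter VI]{Stein}. The key is Lemma~\ref{lem:product}: a product of differences is controlled by elongations alone if its factors avoid, one by one, the hyperplanes of a fixed finite net. This lemma does the work that the Nullstellensatz does in Smith's proof of coercive inequalities \cite{Smith}. Necessity is proved in Section~\ref{sec:nec} by placing small bumps at suitably shaped boundary points.

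\section{Plane waves and products of differences}

If $\mu$ is finite, then $\X=\W=L^p$ and all four conditions hold. \emph{From now on $\mu$ has infinite mass.} Constants $C,c>0$ may depend on $n,p,\mu$ and the domain, but not on the field or on the scale under consideration. We write $\tau_zu=u(\cdot+z)$, and $\|\cdot\|_p$ for the norm of $L^p(\R^n)$.

We have $\Psi(r)=\int\min\{1,|h|/r\}^pd\mu$. Hence $\Psi$ is a continuous decreasing bijection of $(0,\infty)$, and $r^p\Psi(r)$ is nondecreasing and tends to $0$ as $r\to0$. Moreover,
\begin{equation}\label{Psi}
\Psi(r/\lambda)\le\lambda^p\Psi(r)\ \ (\lambda\ge1),\qquad \mu(\{|h|\ge r\})\le\Psi(r),\qquad \Psi(t)-\Psi(r)=p\int_t^rS(s)\frac{ds}s .
\end{equation}

\begin{lemma}\label{lem:cut}
Let $U,U'$ be open sets that coincide in a ball $B$, and let $\varphi\in C_c^\infty(B)$. Then $\|\varphi u\|_{\X(U')}\le C\|u\|_{\X(U\cap B)}$, and likewise for $\W$.
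\end{lemma}

\begin{proof}
For bonds with both ends in $B$, use $\Delta_h(\varphi u)=(\tau_h\varphi)\Delta_hu+u\Delta_h\varphi$ and $\int|h|^pd\mu<\infty$. Every other bond that contributes joins $\operatorname{supp}\varphi$ to the complement of $B$. Such bonds have length bounded below, hence finite total mass.
\end{proof}

\begin{lemma}\label{lem:wave}
If Korn's inequality holds on some nonempty open set, then it holds on $\R^n$. Korn's inequality on $\R^n$ implies \eqref{PW}, and \eqref{PW} implies \eqref{H}. For $p=2$, \eqref{PW} implies Korn's inequality on $\R^n$.
\end{lemma}

\begin{proof}
Suppose the inequality holds on an open set containing a ball $B$. Choose $\varphi\in C_c^\infty(B)$ whose translates $\varphi_i$ along a lattice sum to $1$, and let $B_i$ be the corresponding translates of $B$. Two applications of Lemma~\ref{lem:cut} and translation invariance give $|\varphi_iu|_{\W(\R^n)}\le C\|u\|_{\X(B_i)}$. The balls have bounded overlap, so summing the $p$-th powers gives the inequality on $\R^n$.

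Next fix a nonzero $\varphi\in C_c^\infty(\R^n)$ and test with the real and imaginary parts of $u=\varphi(x)e^{i\xi\cdot x}v$. We have
\[
\Delta_hu=e^{i\xi\cdot x}\big[(e^{i\xi\cdot h}-1)\tau_h\varphi+\Delta_h\varphi\big]v,
\]
and the term $\Delta_h\varphi$ contributes a bounded amount to both seminorms. This gives \eqref{PW}.

The mean of $|e^{i\xi\cdot h}-1|^p$ over $|\xi|\le1/r$ is comparable to $\min\{1,|h|/r\}^p$. Averaging \eqref{PW}, with $a$ in place of $v$, gives
\[
\Psi(r)\le C\Big(1+\int\min\{1,|h|/r\}^p|\hh\cdot a|^pd\mu\Big)\le C\Big(1+\int\min\{1,|a\cdot h|/r\}^pd\mu\Big).
\]
The mean of $|e^{i\xi\cdot h}-1|^p$ over $\xi=sa$, $0\le s\le1/r$, is comparable to $\min\{1,|a\cdot h|/r\}^p$. Averaging \eqref{PW} over this segment now gives \eqref{H}.

For $p=2$, apply Plancherel's theorem and use \eqref{PW} with $v$ in the directions of $\operatorname{Re}\hat u(\xi)$ and $\operatorname{Im}\hat u(\xi)$.
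\end{proof}

The bonds with $|\hh\cdot v|<\theta$ contribute at most $\theta^p\Psi(r)$ to the integral in \eqref{H}. Hence \eqref{H} implies that, for some $C_1\ge1$ and all small $\theta>0$,
\begin{equation}\label{Htheta}
\Psi(r)\le C_1\Big(1+\int_{|\hh\cdot v|\ge\theta}\min\{1,|a\cdot h|/r\}^pd\mu\Big)\qquad(r>0,\ |a|=|v|=1).
\end{equation}
Once $\theta$ is chosen, we fix unit vectors $v_1,\dots,v_K$ such that every unit vector is within distance $\theta/2$ of one of them.

\begin{lemma}\label{lem:product}
Let $G_1,\dots,G_K$ be nonzero vectors with $|\hat G_k\cdot v_k|\ge\theta$ for each $k$. There are vectors $b_k$ with $|b_k|\le4\theta^{-2}$ such that, for every field $u$,
\[
\Delta_{G_1}\cdots\Delta_{G_K}u=\sum_{k=1}^Kb_k\Big(\prod_{l\ne k}\Delta_{G_l}\Big)\cE_{G_k}u .
\]
\end{lemma}

\begin{proof}
For every unit vector $v$ there is $k$ with $|\hat G_k\cdot v|\ge\theta/2$. So the matrix $P=\sum_k\hat G_k\otimes\hat G_k$ satisfies $P\ge\frac{\theta^2}4I$. With $b_k=P^{-1}\hat G_k$ we have $u=\sum_k(u\cdot\hat G_k)b_k$. Apply the commuting operators $\Delta_{G_l}$ to this identity.
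\end{proof}

\section{Nonlocal Korn inequalities}

\subsection{Extension from epigraphs}

Let $f:\R^{n-1}\to\R$ be $M$-Lipschitz, and put
\[
\delta(x)=x_n-f(x'),\qquad D=\{\delta>0\},\qquad L=M+2 .
\]
The function $\delta$ is $L$-Lipschitz. For $0<\gamma\le\frac12$ consider the convex cone $\Gamma=\{h:h_n\ge M|h'|+\gamma|h|\}$. Then
\begin{equation}\label{up}
\delta(x+h)\ge\delta(x)+\gamma|h|\qquad\text{for }x\in\R^n,\ h\in\Gamma .
\end{equation}

\begin{proposition}[Extension operator]\label{prop:ext}
Let $1\le p<\infty$ and assume \eqref{H}. Suppose that for some $\gamma\in(0,\frac12]$ and $\theta,C_2>0$,
\begin{equation}\label{cone}
T(r)\le C_2\Big(1+S(r)+\sigma_r\big(\Gamma\cap\{|\omega\cdot v|\ge\theta\}\big)\Big)\qquad(r>0,\ |v|=1).
\end{equation}
Then there is a bounded linear operator $E:\X(D)\to\X(\R^n)$ with $Eu=u$ on $D$.
\end{proposition}

The proof occupies this subsection. Decrease $\theta$ so that \eqref{Htheta} also holds, fix $v_1,\dots,v_K$, and put
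\[
\varepsilon=\frac1{2nKL},\qquad \Lambda=\frac{2L+2}\gamma,\qquad \Psi_j=2^{pj}\max\{1,4C_2\}\quad(j\ge0).
\]
Define scales $r_j$ by $\Psi(r_j)=\Psi_j$. By \eqref{Psi}, $r_{j+1}\le r_j/2$. The ratio $r_j/r_{j+1}$ may be unbounded.

We first show that at every scale there are enough bonds away from a given hyperplane. Either they point into the domain, or they are very short and span $\R^n$.

\begin{lemma}\label{lem:dich}
There is $c>0$ such that, for every $j\ge0$ and every unit vector $v$, one of the following holds:
\begin{itemize}
\item[(I)] $\displaystyle\int_{\Gamma\cap\{|\hh\cdot v|\ge\theta\}}\min\{1,|h|/r_j\}^pd\mu\ge c\Psi_j$;
\item[(II)] $r_{j+1}\ge cr_j$, and $\displaystyle\int_{|h|\le\varepsilon r_{j+1},\ |\hh\cdot v|\ge\theta}|a\cdot h|^pd\mu\ge cr_j^p\Psi_j$ for all unit vectors $a$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\beta=p/(2C_2+2)$, $\eta_1=2^{-p/\beta}$, $\eta_2=(4C_1)^{-1/\beta}$ and $\eta=\varepsilon\eta_1\eta_2$.

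Suppose first that $pS(s)\le\beta\Psi(s)$ for some $s\in[\eta r_j,r_j]$. By \eqref{cone},
\[
\tfrac12\Psi(s)\le C_2+C_2\,\sigma_s\big(\Gamma\cap\{|\omega\cdot v|\ge\theta\}\big).
\]
Since $\Psi(s)\ge\Psi_j\ge4C_2$, the last measure is at least $\Psi_j/(4C_2)$. The bonds that it counts are longer than $\eta r_j$, so (I) holds.

Otherwise \eqref{Psi} shows that $s^\beta\Psi(s)$ is nonincreasing on $[\eta r_j,r_j]$. Then $\Psi(\eta_1r_j)\ge2^p\Psi_j$, so $r_{j+1}\ge\eta_1r_j$. Put $s=\varepsilon\eta_1r_j\le\varepsilon r_{j+1}$ and $t=\eta r_j$. We have $\Psi(t)\ge4C_1\Psi(s)$, and hence $1+T(s)\le2\Psi(s)\le\Psi(t)/(2C_1)$. Now \eqref{Htheta} at scale $t$ gives
\[
\int_{|h|\le s,\ |\hh\cdot v|\ge\theta}|a\cdot h|^pd\mu\ge\frac{t^p\Psi(t)}{2C_1}\ge\frac{\eta^p}{2C_1}r_j^p\Psi_j,
\]
which proves (II).
\end{proof}

Call a random variable $R\ge0$ \emph{$j$-admissible} if $\PP(R>t)\le C\Psi(t)/\Psi_j$ for all $t>0$, with $C$ independent of $j$. By \eqref{Psi}, a variable bounded by $Cr_j$ is $j$-admissible, and so is a sum of boundedly many $j$-admissible variables.

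\begin{lemma}[Chains of bonds]\label{lem:path}
For each $j\ge0$ and $1\le k\le K$ there is a random polygonal path with vertices $0=y_0,\dots,y_N=Z$, where $N\le C$, and with the following properties. Its edges are $y_i-y_{i-1}=m_ih_i$, where $m_i$ is a positive integer and $|\hh_i\cdot v_k|\ge\theta$. Moreover:
\begin{itemize}
\item[(i)] $Z\in\Gamma$, $|Z|\ge\Lambda r_j$, and every point of the path is within distance $n\varepsilon r_{j+1}$ of $\Gamma$;
\item[(ii)] $|y_{i-1}|+(m_i-1)|h_i|\le Cr_j$ for $1\le i\le N$, and $|Z|$ is $j$-admissible;
\item[(iii)] $\displaystyle\EE\sum_{i=1}^Nm_i^pF(h_i)\le\frac C{\Psi_j}\int F\,d\mu$ for every Borel function $F\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:dich} with $v=v_k$.

In case (I), draw $h$ from the normalized restriction of $\min\{1,|h|/r_j\}^p\mu$ to $\Gamma\cap\{|\hh\cdot v_k|\ge\theta\}$. Take the single edge $Z=mh$ with $m=\lceil\Lambda r_j/|h|\rceil$. Then (i) holds and $(m-1)|h|<\Lambda r_j$. Also $|Z|\le\Lambda r_j+|h|$ and $\PP(|h|>t)\le T(t)/(c\Psi_j)$, which gives (ii). Finally, $m\min\{1,|h|/r_j\}\le\Lambda+1$ gives (iii).

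In case (II), put $\ell=\varepsilon r_{j+1}$. Let $\pi$ be the normalized restriction of $|h|^p\mu$ to $\{|h|\le\ell,\ |\hh\cdot v_k|\ge\theta\}$. The normalizing mass lies between $cr_j^p\Psi_j$ and $r_j^p\Psi_j$. Hence, for every unit vector $a$, we have $\int|a\cdot\hh|^pd\pi\ge c$, and so $\pi(\{|a\cdot\hh|\ge c/2\})\ge c/2$.

Draw $g_1,\dots,g_n$ independently from $\pi$. Taking $a$ orthogonal to the vectors already drawn, we see that the event $|\det(\hat g_1,\dots,\hat g_n)|\ge(c/2)^n$ has probability at least $(c/2)^n$. Condition on this event. The law of each $g_i$ is then at most $C\pi$.

Put $G_i=\pm\lfloor\ell/|g_i|\rfloor g_i$, so that $\ell/2\le|G_i|\le\ell$. Choose the signs so that
\[
z:=2\Lambda r_je_n=\sum_{i=1}^n\lambda_iG_i\qquad\text{with }\lambda_i\ge0 .
\]
The bound on the determinant and $r_{j+1}\ge cr_j$ give $\lambda_i\le C$. Our path follows the lattice point $\sum_i\lfloor t\lambda_i\rfloor G_i$ as $t$ runs from $0$ to $1$, with simultaneous steps taken one after another. It has at most $C$ edges and stays within distance $n\ell$ of the segment $[0,z]\subset\Gamma$. Its endpoint satisfies $|Z-z|\le n\ell\le r_j/(2L)$. The function $h_n-M|h'|-\gamma|h|$ is $L$-Lipschitz and is at least $r_j$ at $z$, so $Z\in\Gamma$. This gives (i) and (ii). For (iii), the symmetry of $\mu$ gives
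\[
\EE\sum_im_i^pF(h_i)\le C\int\frac{\ell^p}{|h|^p}\big(F(h)+F(-h)\big)\,d\pi\le\frac C{\Psi_j}\int F\,d\mu.\qedhere
\]
\end{proof}

Extend $u\in\X(D)$ by zero to an element of $L^p(\R^n)$. For each $j$, take independent paths for $k=1,\dots,K$, with endpoints $Z_1,\dots,Z_K$, and define
\[
Q_j=I-\EE\prod_{k=1}^K(I-\tau_{Z_k})=\sum_{\emptyset\ne J\subset\{1,\dots,K\}}(-1)^{|J|+1}\,\EE\,\tau_{Z_J},\qquad Z_J=\sum_{k\in J}Z_k .
\]
These operators are convolutions with finite signed measures, so they commute with each other and with translations. We estimate them with the weights
\[
w_j=\min\{1,\Psi(\delta)/\Psi_j\}\ \text{ on }D,\qquad w_j=1\ \text{ outside }D,
\]
and the strips $\mathcal S_j=\{|\delta|<(L+2)r_j\}$.

\begin{lemma}\label{lem:weights}
If $R$ is $j$-admissible, $i\in\{j-1,j\}$, $i\ge0$ and $F\in L^p(\R^n)$, then
\begin{gather}
\sum_{l\ge0}w_l\,\one_{\{\delta>r_{l+1}/2\}}\le C,\label{w1}\\
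\EE\sup_{|z|\le R}w_j(x-z)\le Cw_j(x)\qquad(x\in\R^n),\label{w2}\\
\int_{\mathcal S_j}|Q_iF|^pdx\le C\int_{\{\delta>Lr_j\}}w_j|F|^pdx.\label{w3}
\end{gather}
\end{lemma}

\begin{proof}
Let $x\in D$, and let $l_0$ be the least index with $\delta(x)>r_{l_0+1}/2$. Then $\Psi(\delta(x))\le2^p\Psi_{l_0+1}$. The sum in \eqref{w1} is thus bounded by a geometric series.

In \eqref{w2} we may assume $w_j(x)<1$. On the event $LR\le\delta(x)/2$, the supremum is at most $2^pw_j(x)$. The complementary event has probability at most $C\Psi(\delta(x)/2L)/\Psi_j\le Cw_j(x)$.

For \eqref{w3}, note that $\one_{\mathcal S_j}\le Cw_j$. The vectors $Z_J$ in the definition of $Q_i$ have $j$-admissible length, and by \eqref{up} they map $\mathcal S_j$ into $\{\delta>Lr_j\}$. By Jensen's inequality,
\[
\int_{\mathcal S_j}|Q_iF|^pdx\le C\sum_J\int_{\{\delta>Lr_j\}}\EE\,w_j(x-Z_J)\,|F(x)|^pdx .
\]
Now apply \eqref{w2}.
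\end{proof}

The next estimate takes the place of the Hardy-type inequality of \cite{HMMS}.

\begin{lemma}[Hardy-type inequality]\label{lem:hardy}
For every $u\in\X(D)$,
\[
\sum_{j\ge0}\Psi_j\int_{\{\delta>r_{j+1}\}}w_j\,|u-Q_ju|^pdx\le C[u]_{\X(D)}^p .
\]
\end{lemma}

\begin{proof}
Fix $j$. Along each of the $K$ paths we have
\[
\Delta_Z=\sum_{i=1}^N\tau_{y_{i-1}}\Delta_{m_ih_i},\qquad \cE_{m_ih_i}=\sum_{q=0}^{m_i-1}\tau_{qh_i}\cE_{h_i}.
\]
Multiply out $\Delta_{Z_1}\cdots\Delta_{Z_K}$ using the first identity. This gives at most $C$ terms, and Lemma~\ref{lem:product} applies to each of them. The second identity and H\"older's inequality then yield
\begin{equation}\label{pointwise}
|\Delta_{Z_1}\cdots\Delta_{Z_K}u(x)|^p\le C\sum_{k=1}^K\sum_{y\in Y_k}\sum_{i}m_i^{p-1}\sum_{q=0}^{m_i-1}\big|\cE_{h_i}u(x+y+y_{i-1}+qh_i)\big|^p .
\end{equation}
In the $k$-th term, $y_i,m_i,h_i$ belong to the $k$-th path. The set $Y_k$ consists of the sums formed by one vertex from each of the other paths, and it has at most $C$ elements.

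Let $\delta(x)>r_{j+1}$. By Lemma~\ref{lem:path}(i) and \eqref{up}, both ends of every bond in \eqref{pointwise} lie in the set where
\[
\delta>r_{j+1}-LKn\varepsilon r_{j+1}=r_{j+1}/2 .
\]
Put
\[
F_j(h)=\int_{\{\delta>r_{j+1}/2\}\cap(D-h)}w_j\,|\cE_hu|^pdx .
\]
Multiply \eqref{pointwise} by $w_j(x)$, integrate over $\{\delta>r_{j+1}\}$, and in each term substitute $\tilde x=x+y+y_{i-1}+qh_i$. By Lemma~\ref{lem:path}(ii), the weight becomes at most $\sup_{|z|\le R_k}w_j(\tilde x-z)$, where
\[
R_k=Cr_j+\sum_{l\ne k}|Z_l| .
\]
This variable is $j$-admissible and independent of the $k$-th path. Take the expectation first over the other paths, using \eqref{w2}, and then over the $k$-th path, using Lemma~\ref{lem:path}(iii). Since $|u-Q_ju|^p\le\EE|\Delta_{Z_1}\cdots\Delta_{Z_K}u|^p$, we obtain
\[
\int_{\{\delta>r_{j+1}\}}w_j|u-Q_ju|^pdx\le C\sum_{k=1}^K\EE\sum_im_i^pF_j(h_i)\le\frac C{\Psi_j}\int F_j\,d\mu .
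\]
By \eqref{w1}, $\sum_j\int F_j\,d\mu\le C[u]^p_{\X(D)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
Put $\chi_j=\min\{1,(2-|\delta|/r_j)_+\}$. Then $\chi_j\ge\chi_{j+1}$, and $\chi_j$ vanishes outside $\mathcal S_j$. Define
\[
V_0=Q_0u,\qquad V_j=Q_ju-Q_{j-1}u\ \ (j\ge1),\qquad U=\sum_{j\ge0}\chi_jV_j .
\]
The sum is locally finite away from $\partial D$. Set $Eu=u$ in $D$ and $Eu=U$ outside $D$. We may assume $\|u\|_{\X(D)}=1$.

\smallskip
\emph{Step 1: the increments $V_j$.} For $j\ge1$, commutativity gives
\[
V_j=Q_j(u-Q_{j-1}u)-Q_{j-1}(u-Q_ju).
\]
Apply \eqref{w3} to these two terms and to $V_0$. Since $w_j\le w_{j-1}$ and $\Psi_j=2^p\Psi_{j-1}$, Lemma~\ref{lem:hardy} yields
\begin{equation}\label{Vj}
\sum_{j\ge0}\Psi_j\|V_j\|^p_{L^p(\mathcal S_j)}\le C .
\end{equation}

\smallskip
\emph{Step 2: scales below the length of the bond.} Put $U_l=\sum_{j\le l}\chi_jV_j$, $U_{-1}=0$ and $r_{-1}=\infty$. For a bond $h$, define $l(h)\ge-1$ by $r_{l(h)+1}<|h|\le r_{l(h)}$. The bonds with $l(h)=l$ have mass at most $\Psi_{l+1}$. By Young's inequality for sequences and \eqref{Vj},
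\[
\sum_{l\ge-1}\Psi_{l+1}\|U-U_l\|_p^p\le\sum_{l\ge-1}\Big(\sum_{j>l}2^{l+1-j}\Psi_j^{1/p}\|\chi_jV_j\|_p\Big)^p\le C .
\]
Therefore $\|U\|_p\le C$ and $\int\|\Delta_h(U-U_{l(h)})\|_p^p\,d\mu\le C$.

\smallskip
\emph{Step 3: scales above the length of the bond.} Let $l=l(h)\ge0$. Summation by parts gives
\begin{equation}\label{split}
\cE_hU_l=\sum_{j\le l}\phi_j\,Q_j\cE_hu+\sum_{j\le l}(\Delta_h\chi_j)\,\tau_hV_j\cdot\hh,
\end{equation}
where $\phi_j=\chi_j-\chi_{j+1}$ for $j<l$ and $\phi_l=\chi_l$. The $\phi_j$ are nonnegative, have sum at most $1$, and vanish outside $\mathcal S_j$. By convexity and \eqref{w3}, the $p$-th power of the norm of the first sum is at most
\[
C\sum_{j\le l}\int_{\{\delta>Lr_j\}}w_j|\cE_hu|^pdx\le C\int_{D\cap(D-h)}|\cE_hu|^pdx .
\]
Here we used \eqref{w1}, and the fact that $x+h\in D$ when $\delta(x)>Lr_j$ and $|h|\le r_j$. The integral of this bound against $\mu$ is at most $C$.

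In the second sum of \eqref{split} we have $|\Delta_h\chi_j|\le L|h|/r_j$. If $\Delta_h\chi_j(x)\ne0$, then $x+h\in\mathcal S_j$, and either $|h|\le r_j\le2L|h|$ or $r_j/2\le|\delta(x)|\le3r_j$. So at most $C$ terms are nonzero at any point. The contribution of this sum is therefore at most
\[
C\sum_jS(r_j)\|V_j\|^p_{L^p(\mathcal S_j)}\le C
\]
by \eqref{Vj}. Together with Step 2, this proves $\|U\|_{\X(\R^n)}\le C$.

\smallskip
\emph{Step 4: the remainder.} Put $u^\circ=\one_D(u-U)$, so that $Eu=U+u^\circ$. In $D$,
\[
u^\circ=(1-\chi_0)u+\sum_{j\ge0}(\chi_j-\chi_{j+1})(u-Q_ju),
\]
which is a convex combination. Where $\chi_j\ne\chi_{j+1}$ we have $r_{j+1}<\delta<2r_j$, and hence $\Psi(\delta)\le C\Psi_jw_j$. Where $\chi_0\ne1$ we have $\Psi(\delta)\le\Psi_0$. Lemma~\ref{lem:hardy} thus gives $\int_D\Psi(\delta)|u^\circ|^pdx\le C$.

A bond that joins $x\in D$ to the complement of $D$ has length at least $\delta(x)/L$. Such bonds have mass at most $L^p\Psi(\delta(x))$. Consequently
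\[
[u^\circ]^p_{\X(\R^n)}\le[u-U]^p_{\X(D)}+2L^p\int_D\Psi(\delta)|u^\circ|^pdx\le C .
\]
Since also $\|u^\circ\|_p\le C$, the proof is complete.
\end{proof}

\subsection{Korn's second inequality in bounded domains}\label{sec:bounded}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:p}]
Assume Korn's inequality on $\R^n$. Then \eqref{H} holds by Lemma~\ref{lem:wave}. We check \eqref{cone} in an arbitrary orthonormal coordinate system.

Assume \eqref{Lip}. Let $M$ be arbitrary and take $\gamma=\frac12$. Choose linearly independent unit vectors $\omega_1,\dots,\omega_n$ in the interior of $\Gamma$. There is $\theta>0$ with $\max_i|\omega_i\cdot v|\ge2\theta$ for all unit vectors $v$. Applying \eqref{Lip} to small caps around the $\omega_i$ gives \eqref{cone}.

Assume \eqref{Sm} instead, and use it with $a=e_n$. The directions with $|\omega_n|<\theta$ or $|\omega\cdot v|<\theta$ contribute at most $\theta^pT(r)$ to the integral. This can be absorbed for some $\theta\in(0,1)$ independent of the coordinates. By symmetry, half of the remaining mass has $\omega_n\ge\theta$. So \eqref{cone} holds with $\gamma=\theta/2$ whenever $M\le M_0:=\theta/2$.

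Now let $\Omega$ be a bounded domain of the corresponding class. Cover $\overline\Omega$ by finitely many balls $B_i$, in each of which $\Omega$ coincides with a set $D_i$ that is either $\R^n$ or a rotated epigraph as above. Let $E_i$ be the extension operator of $D_i$. Choose $\varphi_i,\tilde\varphi_i\in C_c^\infty(B_i)$ with $\sum_i\varphi_i=1$ on $\Omega$ and $\tilde\varphi_i=1$ on $\operatorname{supp}\varphi_i$. By Lemma~\ref{lem:cut},
\[
E_\Omega u=\sum_i\tilde\varphi_i\,E_i(\varphi_iu)
\]
defines a bounded extension operator from $\X(\Omega)$ to $\X(\R^n)$. Hence
\[
|u|_{\W(\Omega)}\le|E_\Omega u|_{\W(\R^n)}\le C\|E_\Omega u\|_{\X(\R^n)}\le C\|u\|_{\X(\Omega)}.\qedhere
\]
\end{proof}

\subsection{Korn's first inequality in bounded domains}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
We first show that $\X(\Omega)$ embeds compactly in $L^p(\Omega)$, by the argument of Jarohs and Weth \cite{JW}. Let $\kappa_r$ be the density of the restriction of $\mu/T(r)$ to $\{|h|>r\}$. By Jensen's inequality,
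\[
\|E_\Omega u-\kappa_r*E_\Omega u\|_p^p\le T(r)^{-1}|E_\Omega u|^p_{\W(\R^n)}\le CT(r)^{-1}\|u\|^p_{\X(\Omega)} .
\]
Convolution with an integrable function is compact from $L^p(\R^n)$ to $L^p(\Omega)$, and $T(r)\to\infty$ as $r\to0$. So the embedding is a norm limit of compact operators.

Next suppose that $[u]_{\X(\Omega)}=0$. Then $\cE_hu=0$ a.e.\ in $\Omega\cap(\Omega-h)$ for all $h$ in a set $A$ that has positive Lebesgue measure in every neighborhood of $0$. Let $\tilde u$ be a mollification of $u$, and let $x$ be farther from $\partial\Omega$ than the radius of the mollifier. The smooth function $\Phi(h)=(\tilde u(x+h)-\tilde u(x))\cdot h$ vanishes at all small $h\in A$. Hence its second derivatives vanish at almost every small $h\in A$. Letting $h\to0$ through such points gives $0=\nabla^2\Phi(0)=2e(\tilde u)(x)$. Thus $u$ is locally an element of $\mathcal R$, and $u\in\mathcal R$ by connectedness.

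We finish with the usual contradiction argument \cite{KO,HMMS}. Suppose that $\|u_k\|_{L^p(\Omega)}=\operatorname{dist}_{L^p}(u_k,\mathcal R)=1$ and $[u_k]_{\X(\Omega)}\to0$. A subsequence converges in $L^p(\Omega)$. Its limit has distance $1$ from $\mathcal R$ and, by Fatou's lemma, zero seminorm. This is impossible. Therefore $\operatorname{dist}_{L^p}(u,\mathcal R)\le C[u]_{\X(\Omega)}$. Now apply the inequality of Section~\ref{sec:bounded} to $u-\mathbf r$, where $\mathbf r\in\mathcal R$ is nearest to $u$.
\end{proof}

\section{Necessity of the conditions on long bonds}\label{sec:nec}

Korn's inequality prevents the long bonds available at a boundary point from concentrating near a hyperplane. The next lemma makes this precise.

\begin{lemma}\label{lem:bump}
Suppose that Korn's inequality holds on a bounded Lipschitz domain $\Omega$. There are $C,\epsilon>0$ with the following property. Let $x_0\in\partial\Omega$, $0<2t\le r\le1$ and $R>0$. Let $\Sigma,\Sigma'\subset\Sph$ be Borel sets such that
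\begin{equation}\label{avail}
\hh\in\Sigma\ \Longrightarrow\ x+h\in\Omega\ \Longrightarrow\ \hh\in\Sigma'\qquad\text{whenever }x\in\Omega\cap B(x_0,t),\ r<|h|\le R .
\end{equation}
Then, for every unit vector $v$,
\[
\sigma_r(\Sigma)\le C\Big(\sigma_r\big(\Sigma'\cap\{|\omega\cdot v|\ge\epsilon\}\big)+(r/t)^pS(r)+\Psi(R)+1\Big).
\]
\end{lemma}

\begin{proof}
We may assume $r<R$, since otherwise $\sigma_r(\Sigma)\le\Psi(R)$. Take $u=\varphi v$ with $\varphi(x)=(1-|x-x_0|/t)_+$. Put
\[
I_0=\int_\Omega\varphi^pdx\ge ct^n,\qquad I(h)=\int_{\Omega\cap(\Omega-h)}\varphi^pdx\le I_0,\qquad N=\int_{r<|h|\le R}I(h)\,d\mu<\infty .
\]
For $|h|>r$, at most one of $\varphi(x)$ and $\varphi(x+h)$ is nonzero, so
\[
\int_{\Omega\cap(\Omega-h)}|\Delta_h\varphi|^pdx=I(h)+I(-h).
\]
For $|h|\le r$ this integral is at most $Ct^n(|h|/t)^p$. By \eqref{avail} and the symmetry of $\mu$,
\begin{align*}
|u|^p_{\W(\Omega)}&\ge2N\ge2I_0\big(\sigma_r(\Sigma)-\Psi(R)\big),\\
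\|u\|^p_{\X(\Omega)}&\le2\epsilon^pN+CI_0\Big(\sigma_r\big(\Sigma'\cap\{|\omega\cdot v|\ge\epsilon\}\big)+(r/t)^pS(r)+\Psi(R)+1\Big).
\end{align*}
If $\epsilon$ is small in terms of the Korn constant of $\Omega$, the term $2\epsilon^pN$ can be absorbed.
\end{proof}

In both parts of Theorem~\ref{thm:p}, the necessity of Korn's inequality on $\R^n$ is contained in Lemma~\ref{lem:wave}. It remains to derive \eqref{Lip} and \eqref{Sm}.

\begin{proof}[Proof of necessity in Theorem~\ref{thm:p}(b)]
Assume Korn's inequality on all bounded Lipschitz domains, and suppose that \eqref{Lip} fails for an open set $\Sigma_0$. Call a Borel set $\Sigma\subset\Sph$ \emph{good} if
\[
\sup_{0<r\le1}\frac{\sigma_r(\Sigma)}{1+S(r)+\sigma_r(\Sigma_0)}<\infty .
\]
Let $\mathcal G$ be the union of all good open sets. It contains $\Sigma_0$, and its compact subsets are good. The sphere is not good, so $\mathcal G\ne\Sph$.

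Fix $\omega_0\in\Sigma_0$, and let $\omega_1$ be a point of $\Sph\setminus\mathcal G$ nearest to $\omega_0$. The open cap centered at $\omega_0$ with $\omega_1$ on its boundary lies in $\mathcal G$. Take a smaller closed cap $\mathcal C$, internally tangent to it at $\omega_1$, with angular radius $\alpha\le\pi/4$. Then $\omega_1\in\mathcal C$ and $\mathcal C\setminus\{\omega_1\}\subset\mathcal G$. Choose coordinates in which $\mathcal C$ has center $e_n$.

Let $\Sigma_k$, $k\ge1$, be the open cap with center $e_n$ and radius $\alpha_k=\alpha(1+2^{-k}/3)$, and let $\mathcal K_k$ be the open convex cone over it. We build a domain with a conical pit of each of these shapes. Put $R_k=2^{-k}/20$, $x_k=2^{-k}e_1-2R_ke_n$, and
\[
f(x')=\min\Big\{0,\ \inf_{k\ge1}\big(|x'-x_k'|\cot\alpha_k-2R_k\big)\Big\},\qquad \Omega=\{|x'|<2,\ f(x')<x_n<2\}.
\]
The function $f$ is $(\cot\alpha)$-Lipschitz and is supported in the unit ball, so $\Omega$ is a bounded Lipschitz domain. The $k$-th pit lies over the ball $\{|x'-x'_k|<4R_k\}$, and these balls are disjoint. Hence $\Omega$ coincides with $x_k+\mathcal K_k$ in $B(x_k,2R_k)$.

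Let $\epsilon$ be given by Lemma~\ref{lem:bump} for this domain, and take a unit vector $v\perp\omega_1$. The compact sets $F_k=\overline{\Sigma_{k-1}}\cap\{|\omega\cdot v|\ge\epsilon\}$, $k\ge2$, decrease to $\mathcal C\cap\{|\omega\cdot v|\ge\epsilon\}$, which lies in $\mathcal G$. So we can fix $k$ with $F_k\subset\mathcal G$. This set $F_k$ is good.

Choose $\eta\in(0,\frac12]$ so small that every unit vector within distance $\eta$ of $\mathcal K_k$ lies in $\Sigma_{k-1}$. For each $r\le1$, condition \eqref{avail} holds with $x_0=x_k$, $t=\eta r$, $R=R_k$, $\Sigma=\Sigma_k$ and $\Sigma'=\Sigma_{k-1}$. Therefore
\[
\sigma_r(\Sigma_k)\le C\big(\sigma_r(F_k)+\eta^{-p}S(r)+\Psi(R_k)+1\big)\qquad(0<r\le1).
\]
So $\Sigma_k$ is a good open set. It contains $\omega_1\notin\mathcal G$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:p}(a)]
Assume Korn's inequality on all bounded $C^1$ domains, and suppose that \eqref{Sm} fails. Then there are $r_k,a_k,v_k$ along which the bracket in \eqref{Sm} is $o(T(r_k))$. In particular $T(r_k)\to\infty$. After passing to a subsequence and choosing coordinates, we may assume that $r_k$ decreases strictly to $0$, that $a_k\to e_n$, and that $v_k\to v$. Replacing $a_k,v_k$ by their limits changes the integral by $o(T(r_k))$. Hence
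\[
\kappa_k:=\frac1{T(r_k)}\Big(1+S(r_k)+\int|\omega_n|^p|\omega\cdot v|^pd\sigma_{r_k}\Big)\longrightarrow0 .
\]
We may assume that $\kappa_k$ decreases and $\kappa_k\le1$. Put $\eta_k=\kappa_k^{1/(2p)}$.

By Lemma~\ref{lem:wave}, \eqref{Htheta} holds. With $e_n$ in place of $v$, it gives
\[
T(r)\le C_1\big(1+S(r)+2\sigma_r(\Sigma)\big),\qquad \Sigma:=\{\omega_n\ge\theta\}.
\]
So $\sigma_{r_k}(\Sigma)\ge cT(r_k)$ for large $k$.

Choose a convex function $g\in C^1([0,\infty))$ with $g(0)=g'(0)=0$ and $g'(r_k/4)=\eta_k$. Choose $R>0$ with $g'\le\theta$ on $[0,2R]$. Let $\Omega$ be a bounded $C^1$ domain that coincides with $\{x_n>g(|x'|)\}$ in $B(0,2R)$.

Put $t=\eta_kr_k/8$, and let $x\in\Omega\cap B(0,t)$ and $r_k<|h|\le R$. If $\hh\in\Sigma$, then $x+h\in\Omega$ by the choice of $R$. Conversely, suppose that $x+h\in\Omega$. Since $g(s)\ge\eta_k(s-r_k/4)$,
\[
h_n\ge\eta_k\big(|h'|-t-r_k/4\big)-t\ge\eta_k\big(|h'|-|h|/2\big)\ge\eta_k\big(|h|/2-|h_n|\big).
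\]
This forces $h_n\ge\eta_k|h|/4$. So \eqref{avail} holds with $x_0=0$, $r=r_k$ and $\Sigma'=\{\omega_n\ge\eta_k/4\}$. Lemma~\ref{lem:bump} and Chebyshev's inequality give
\[
cT(r_k)\le C\eta_k^{-p}\Big(\int|\omega_n|^p|\omega\cdot v|^pd\sigma_{r_k}+S(r_k)+1\Big)=C\kappa_k^{1/2}\,T(r_k),
\]
with $C$ independent of $k$. This is impossible for large $k$.
\end{proof}

Theorem~\ref{thm:p} is now proved. Theorem~\ref{thm:two} follows from it and Lemma~\ref{lem:wave}.

\section{Kernels that decrease along rays, and examples}

\subsection{Korn's inequality in the whole space}

We use the Mikhlin multiplier theorem in the following form \cite[Chapter IV]{Stein}. A function that is homogeneous of degree $0$ and smooth away from the origin is an $L^p$ multiplier for $1<p<\infty$, with norm controlled by finitely many of its derivatives on $\Sph$. The scales $t_k$ below form a discretizing sequence in the sense of \cite{GP}.

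\begin{proof}[Proof of Theorem~\ref{thm:mon}]
By Lemma~\ref{lem:wave} and Theorem~\ref{thm:p}, it suffices to deduce Korn's inequality on $\R^n$ from \eqref{Htheta}. Let $u\in\X(\R^n)$ and put
\[
\mathsf M(t)=\sup_{|z|\le t}\|\Delta_zu\|_p,\qquad \mathsf N(h)=\sup_{|\lambda|\le1}\|\Delta_{\lambda h}u\cdot\hh\|_p .
\]
The function $N_h(\lambda)=\|\Delta_{\lambda h}u\cdot\hh\|_p$ is even and subadditive. For $0\le\lambda\le\frac14$, average the inequality $N_h(\lambda)\le N_h(\lambda+\lambda')+N_h(\lambda')$ over $\lambda'\in[\frac12,\frac34]$. Since $N_h(4\lambda)\le4N_h(\lambda)$, we get $\mathsf N(h)\le32\int_{1/2}^1N_h(\lambda)\,d\lambda$. By \eqref{Mon},
\begin{equation}\label{Nbound}
\int\mathsf N^pd\mu\le C[u]^p_{\X(\R^n)} .
\end{equation}

Fix an even Schwartz function $\psi$ with $\int\psi=1$ and $\hat\psi$ supported in the unit ball. Define
\begin{equation}\label{ut}
u_t=u-\int(I-\tau_{tz})^Ku\;\psi(z)\,dz .
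\end{equation}
Expanding the power shows that $u_t=\varphi_t*u$, where $\varphi_t=t^{-n}\varphi(\cdot/t)$ and $\varphi$ is a Schwartz function with $\hat\varphi$ supported in the unit ball. Note that $\mathsf M(t)\le2\|u-u_t\|_p+t\|\nabla u_t\|_p$.

\smallskip
\emph{Step 1: discretization.} Put $c_0=1/(4C_1)$, and fix $A>\max\{4/c_0,\ 2^p\|\varphi\|_1^p\}$. Let $\Psi(t_0)=2C_1$. For $k\ge1$ let $t_k$ be the largest number with
\[
\Psi(t_k)\ge A\Psi(t_{k-1})\qquad\text{and}\qquad At_k^p\Psi(t_k)\le t_{k-1}^p\Psi(t_{k-1}).
\]
Then $t_k$ decreases to $0$. Call $k$ \emph{flat} if the first relation is an equality, and \emph{steep} otherwise. For steep $k$ the second relation is an equality.

For $t_k<|h|\le t_{k-1}$, we use $\mathsf M(|h|)\le\mathsf M(t_{k-1})$ if $k$ is flat, and $\mathsf M(|h|)\le2|h|\mathsf M(t_k)/t_k$ if $k$ is steep. The integral of $\mathsf M(|h|)^p$ over these bonds is then at most $A\Psi(t_{k-1})\mathsf M(t_{k-1})^p$ or $2^pA\Psi(t_k)\mathsf M(t_k)^p$, respectively. Hence
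\begin{equation}\label{disc}
|u|^p_{\W(\R^n)}\le C\|u\|_p^p+C\sum_{k\ge0}(f_k+g_k),
\end{equation}
where $f_k=\Psi(t_k)\|u-u_{t_k}\|_p^p$ and $g_k=t_k^p\Psi(t_k)\|\nabla u_{t_k}\|_p^p$. Clearly $f_0+g_0\le C\|u\|_p^p$.

\smallskip
\emph{Step 2: selection of bonds.} Fix $k\ge1$, and write $t=t_k$ and $B_k=\{t_{k+1}<|h|\le t_{k-1}\}$. Put
\[
Y_k=\int_{B_k}\mathsf N^pd\mu,\qquad \nu=\frac{\min\{1,|h|/t\}^p}{\Psi(t)}\,\mu,\qquad G(h)=\max\{1,t/|h|\}\,h .
\]
Then $\nu$ is a probability measure. By \eqref{Htheta}, we have $\int_{|\hh\cdot v|\ge\theta}\min\{1,|a\cdot G|/t\}^pd\nu\ge2c_0$. So, for all unit vectors $a,v$,
\[
\nu\big(\{|\hh\cdot v|\ge\theta,\ |a\cdot G(h)|\ge c_0t\}\big)\ge c_0 .
\]
Subadditivity gives $\mathsf N(G(h))\le2\max\{1,t/|h|\}\mathsf N(h)$, and so $\int_{B_k}\mathsf N(G)^pd\nu\le2^pY_k/\Psi(t)$. Define $y\ge0$ by $y^p=2^pAY_k/\Psi(t)$. Discard the following four sets, each of which has $\nu$-measure at most $1/A$:
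\begin{itemize}
\item the bonds with $|h|>t_{k-1}$;
\item the bonds with $|h|\le t_{k+1}$;
\item the bonds in $B_k$ with $\mathsf N(G(h))>y$;
\item if $k$ is steep, the bonds in $B_k$ with $|h|>A^{2/p}t$.
\end{itemize}
For the last set, Chebyshev's inequality bounds the $\mu$-measure by $A^{-2}t^{-p}t_{k-1}^p\Psi(t_{k-1})=\Psi(t)/A$.

Let $\mathcal B$ be the set of vectors $G(h)$ that come from the remaining bonds. Each $G\in\mathcal B$ satisfies $|G|\ge t$ and $\mathsf N(G)\le y$, and also $|G|\le A^{2/p}t$ if $k$ is steep. Since $4/A<c_0$,
\begin{equation}\label{good}
\text{for all unit vectors $a,v$ there is $G\in\mathcal B$ with $|\hat G\cdot v|\ge\theta$ and $|a\cdot G|\ge c_0t$.}
\end{equation}

\smallskip
\emph{Step 3: high frequencies.} Let $|z|<c_0t$ and $1\le l\le K$. By \eqref{good}, $z$ lies in the convex hull of $\{\pm G:G\in\mathcal B,\ |\hat G\cdot v_l|\ge\theta\}$. By Carath\'eodory's theorem, $\Delta_z$ is a sum of at most $n+1$ translates of operators $\Delta_{\lambda G}$, with $G$ in this family and $0<|\lambda|\le1$. Use this representation for the $l$-th factor of $\Delta_z^K$. Lemma~\ref{lem:product} then gives $\|\Delta_z^Ku\|_p\le Cy$.

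For every positive integer $m$ we have $\|\Delta_{mz}^Ku\|_p\le m^K\|\Delta_z^Ku\|_p$. So $\|\Delta_{tz}^Ku\|_p\le C(1+|z|)^Ky$ for all $z\in\R^n$. By \eqref{ut}, $\|u-u_t\|_p\le Cy$, that is,
\begin{equation}\label{fk}
f_k\le CY_k\qquad(k\ge1).
\end{equation}

\smallskip
\emph{Step 4: low frequencies.} Let $k$ be steep. By \eqref{good}, for each pair $(a,v)$ there is $G\in\mathcal B$ with $|\hat G\cdot v|\ge\theta$ and $|\hat G\cdot a|\ge c_0A^{-2/p}$. Using a finite net of pairs, we select at most $C$ directions $\omega_i=\hat G_i$ such that
\[
P(\xi):=\sum_i(\omega_i\cdot\xi)^2\,\omega_i\otimes\omega_i\ge c|\xi|^2I .
\]
We have $\|\cE_{t\omega_i}u\|_p\le\mathsf N(G_i)\le y$. The functions $\hat\varphi(\xi)\,(\omega\cdot\xi)/(e^{i\omega\cdot\xi}-1)$, $\omega\in\Sph$, form a bounded set in $C_c^\infty$, so their inverse Fourier transforms are bounded in $L^1$. It follows that $\|\partial_{\omega_i}(u_t\cdot\omega_i)\|_p\le Cy/t$. Next,
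\[
\xi_q\,\widehat{u_t}=\sum_i\Big[\xi_q(\omega_i\cdot\xi)P(\xi)^{-1}\omega_i\Big]\,(\omega_i\cdot\xi)(\omega_i\cdot\widehat{u_t}),\qquad q=1,\dots,n .
\]
The symbols in brackets satisfy the hypothesis of the multiplier theorem, uniformly in $k$. Hence $t\|\nabla u_t\|_p\le Cy$, that is, $g_k\le CY_k$.

If $k$ is flat, we write $\nabla u_{t_k}=\nabla\varphi_{t_k}*(u-u_{t_{k-1}})+\varphi_{t_k}*\nabla u_{t_{k-1}}$. This gives
\[
g_k\le CAf_{k-1}+2^{p-1}\|\varphi\|_1^pA^{-1}g_{k-1}\le Cf_{k-1}+\tfrac12g_{k-1}.
\]
In both cases $g_k\le C(Y_k+f_{k-1})+\frac12g_{k-1}$. Summing over $k$ and using \eqref{fk}, we obtain
\[
\sum_{k\ge0}(f_k+g_k)\le C\|u\|_p^p+C\sum_{k\ge1}Y_k .
\]
Each bond lies in at most two of the sets $B_k$. So \eqref{Nbound} and \eqref{disc} finish the proof.
\end{proof}

\subsection{Examples}\label{sec:ex}

All weights below are restricted to the unit ball.

\begin{example}[Failure on every open set]
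Let $\rho=|h|^{2-2n}$ on the cusp $\{|h'|<h_n^2\}$, and $\rho=0$ elsewhere. Then $\rho$ is integrable, and $\mu$ is infinite for every $p\ge1$. On the cusp we have $|\hh\cdot e_1|\le|h|$, so $\int|\hh\cdot e_1|^pd\mu\le\int\rho\,dh<\infty$. Thus \eqref{H} fails, and $\X(U)\ne\W(U)$ for every nonempty open set $U$.
\end{example}

\begin{example}[The whole plane, but not all $C^1$ domains]
Let $n=p=2$. Let $\rho=|h|^{-1}$ on the cusp $\{|h_2|<h_1^2<\frac1{16}\}$ and on its image under the exchange of coordinates, and let $\rho=0$ elsewhere. For small $r$, $T(r)$ is comparable to $\log(1/r)$ and $S(r)$ is bounded. Since $\int\hh_1^2\hh_2^2\,d\mu<\infty$, condition \eqref{Sm} fails.

The left side of \eqref{PW} is at most $C\log(2+|\xi|)$. The first cusp contributes to it at least
\[
c\int_0^{1/4}\Big(1-\cos(\xi_1t)\,\frac{\sin(\xi_2t^2)}{\xi_2t^2}\Big)\frac{dt}t\ge c\log(2+|\xi|)-C,
\]
as one sees by treating the cases $|\xi_1|\ge|\xi_2|$ and $|\xi_2|\ge|\xi_1|$ separately. The same is true of the second cusp. For each unit vector $v$, we have $|\hh\cdot v|\ge\frac13$ on one of the two cusps. Hence \eqref{PW} holds. So Korn's inequality is true on $\R^2$ and false on some bounded $C^1$ domain.
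\end{example}

\begin{example}[Separable weights; $C^1$ domains, but not all Lipschitz domains]
Let $p=2$ and $\rho(h)=\rho_0(|h|)m(\hh)$. Here $m\in L^1(\Sph)$ is even, nonnegative and nonzero, and $\rho_0\ge0$ is any function that makes $\rho$ integrable. The quantity
\[
\int_{\Sph}|e^{i\xi\cdot\omega}-1|^2(\omega\cdot v)^2m(\omega)\,d\omega
\]
is continuous, is positive for $\xi\ne0$, and is at least $c|\xi|^2$ near $0$. It tends to $2\int(\omega\cdot v)^2m\,d\omega$ as $|\xi|\to\infty$, by the Riemann--Lebesgue lemma on the sphere. So it is at least $c\min\{1,|\xi|^2\}$, and integration in the radius gives \eqref{PW}. Condition \eqref{Sm} is clear. Therefore Korn's inequality holds on all bounded $C^1$ domains.

By Theorem~\ref{thm:two}(c), it holds on all bounded Lipschitz domains exactly when either $T\le C(1+S)$, or there is no nonempty open set on which $m$ vanishes almost everywhere. Radial weights satisfy the second alternative. The weight $|h|^{2-n}\one_{\{|\hh_n|>1/2\}}$ satisfies neither, so for it Korn's inequality fails on some bounded Lipschitz domain.
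\end{example}

\begin{example}[Fractional kernels with arbitrary directions]
Let $1<p<\infty$ and $0<s<1$. In polar coordinates $h=t\omega$, let $d\mu=t^{-1-sp}dt\,d\varsigma(\omega)$, where $\varsigma$ is any nonzero finite symmetric measure on $\Sph$. Then \eqref{Mon} holds and $T\le CS$. For small $r$, $\Psi(r)$ is comparable to $r^{-sp}$, and the integral in \eqref{H} equals
\[
c\,r^{-sp}\int|\omega\cdot a|^{sp}|\omega\cdot v|^pd\varsigma(\omega)+O(1).
\]
Hence Korn's inequality holds on a given bounded Lipschitz domain if and only if $\varsigma$ is not carried by the union of two hyperplanes through the origin. In particular, bonds along $2n-1$ lines in general position suffice, while bonds along $2n-2$ lines never do. For related counting questions in the local setting, see \cite{Cassese}.
\end{example}

\end{document}
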